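\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}

\begin{document}
\title[Multicritical points of mutually dual spin glasses]{Multicritical points
of mutually dual spin glasses: Asymptotically exact locations and a disproof of
the duality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeda, Sasamoto and Nishimori conjectured that the multicritical points of two
mutually dual $\pm J$ spin glasses satisfy $H(p_{1c})+H(p_{2c})=1$, where $H$ is
the binary entropy. We prove that this is false and find what replaces it in
several cases. For the Ising model on the $d$-dimensional hypercubic lattice and
its dual gauge model, the sum is below $1$ for every $d\ge32$. As $d\to\infty$,
$(2p_{1c}-1)^2\sim1/(2d)$ and $1-p_{2c}\sim t_*^2/(4d^2)$, where
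$\sum_{j\ge1}t_*^j/\sqrt{j!}=1$. On the anisotropic square lattice the conjectured
critical line is wrong by a divergent logarithmic factor. For a family of periodic
planar lattices we obtain the limiting multicritical points as roots of explicit
algebraic equations. The resulting pairs $(p_{1c},p_{2c})$ are dense in a square
around the conjectured self-dual point, so no lattice-independent equation can
relate them.
\end{abstract}

\section{Introduction}

Few transition points of finite-dimensional spin glasses can be located
analytically. The most promising candidate is the multicritical point, where the
boundary of the ordered phase meets the Nishimori line (NL) \cite{NL}. It is also
of interest as the accuracy threshold of topological quantum codes \cite{DKLP}.

Extending \cite{NN,MNN}, Takeda, Sasamoto and Nishimori \cite{TSN} conjectured that
every pair of mutually dual random $Z_2$ models obeys
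\begin{equation}\label{conj}
H(p_{1c})+H(p_{2c})=1 .
\end{equation}
Here $p$ is the probability of a positive interaction and
$H(p)=-p\log_2p-(1-p)\log_2(1-p)$. Every self-dual lattice would then have
$p_c=0.889972\ldots$. They also proposed $H(p_h)+H(p_v)=1$ as the critical line of
the anisotropic square lattice.

Later numerical work found small deviations on hierarchical \cite{HB,ONB} and
regular \cite{dQ} lattices. A recent estimate for the square lattice is
$1-p_c=0.1092212(4)$ \cite{WDZ}. Equation (\ref{conj}) is therefore now regarded as
the first of a sequence of non-rigorous approximations \cite{ONB,Ohzeki}, and is
used in this way for quantum codes \cite{English}. Rigorous comparisons with
percolation and erasures \cite{AB,PW,HKMU} cannot decide the matter: an erasure
threshold of $1/2$ gives the error rates $0.067$ and $0.146$, far on either side of
$0.110$. Concatenated codes with a random outer code do exceed the entropy bound
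\cite{DSS,SS,FW}, but they are not finite-dimensional lattice models. We know of no
earlier proof that (\ref{conj}) fails on a periodic lattice.

In the present paper we give such proofs, without replicas. We also determine both
multicritical points of the hypercubic pair to leading order in $1/d$, and show
that in two dimensions no other function of $(p_{1c},p_{2c})$ can repair the
conjecture.

Section 2 defines the order parameters and quotes the results we need. Section 3
treats hypercubic lattices and section 4 planar ones. Section 5 discusses what
remains open. The appendix contains an estimate on intersections of random paths.

\section{Random $Z_2$ models on the NL}

The signs $\tau_e=\pm1$ are independent and positive with probability
$p\in(\frac12,1)$. We write $\epsilon=1-p$ and $\theta=2p-1$, and always impose the
NL condition $\tanh K=\theta$. The norm $|x|$ on $\mathbb{Z}^d$ is the $\ell^1$ norm.

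\subsection{Ising model and magnetization}

Consider the weight $\exp(\sum_{e=\langle ij\rangle}K_eS_iS_j)$ with independent
couplings whose laws satisfy $P(-K_e)=e^{-2K_e}P(K_e)$. The $\pm J$ model is the
case $K_e=K\tau_e$. To each bond we attach the numbers
\begin{equation}
\fl Q=\av{\tanh K_e}=\av{\tanh^2K_e},\qquad B=\av{e^{-K_e}}=\av{1/\cosh K_e}.
\end{equation}
Since $1-Q=\av{1/\cosh^2K_e}$, they obey
\begin{equation}\label{QB}
1-Q\le B\le\sqrt{1-Q}.
\end{equation}
Let $m_\Lambda=\av{\langle S_0\rangle}$, with all spins outside the finite set
$\Lambda$ fixed to $+1$.

We use the Bayesian form of gauge symmetry \cite{Iba}. Draw independent uniform
spins $\sigma_i$, and take as data all $\tilde K_{ij}=K_{ij}\sigma_i\sigma_j$ and
all $\sigma_i$ outside $\Lambda$. The posterior is the Gibbs measure with couplings
$\tilde K$, and $m_\Lambda=\Ex[\Ex(\sigma_0|{\rm data})^2]$. By the
Cauchy--Schwarz inequality, every function $f$ of the data gives
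\begin{equation}\label{est}
m_\Lambda\ge(\Ex\,\sigma_0f)^2/\Ex f^2 .
\end{equation}
Degrading the data cannot raise $m_\Lambda$. Hence $m_\Lambda$ decreases to a limit
$m$ as $\Lambda$ grows, and $m$ is non-decreasing in $p$. The multicritical point
is $p_c=\inf\{p:m>0\}$.

We quote two results.
\begin{itemize}
\item[(P1)] $m_\Lambda$ is at most the probability that $0$ is connected to the
complement of $\Lambda$ when each bond is open independently with its own
probability $Q$ (\cite{AB}; see also \cite{PW}).
\item[(P2)] Bond percolation on the square lattice has no infinite cluster if the
horizontal and vertical probabilities sum to less than $1$ \cite{Kesten}.
\end{itemize}

\subsection{Dual model and disorder parameter}

Call $x\in\mathbb{Z}^d$ interior if $\max_i|x_i|<L$, and a boundary site if
$\max_i|x_i|=L$. Keep the bonds with an interior end. The dual of the Ising model
with fixed boundary spins has the partition function
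\begin{equation}
{\cal Z}^*(\tau)={\sum_{\xi}}'\exp\Big(K\sum_e\tau_e\xi_e\Big),
\end{equation}
where $\xi_e=\pm1$ is subject to $\prod_{e\ni x}\xi_e=1$ at each interior $x$. The
constraints are solved by writing $\xi_e$ as the product of spins around the
$(d-1)$-cell dual to $e$. Up to a constant factor, this is Wegner's model with
$r=d-1$ and free boundaries \cite{Wegner,TSN}. For $d=3$ it is the random plaquette
gauge model.

Let $F(\tau)$ be the set of frustrated interior sites, those with
$\prod_{e\ni x}\tau_e=-1$. On the NL its probability $P(F)$ is proportional to
${\cal Z}^*(\tau)$. Write $\bar F$ for $F$ with the status of the origin reversed,
and $\tau^A$ for $\tau$ with its signs reversed on the bond set $A$. If $\gamma$ is
a path from $0$ to the boundary, then $F(\tau^\gamma)=\bar F(\tau)$. The operator
dual to $S_0$ is the disorder operator \cite{KC}, and we take its square root:
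\begin{equation}\label{mu}
\mu_L=\av{\sqrt{{\cal Z}^*(\tau^\gamma)/{\cal Z}^*(\tau)}}
=\sum_F\sqrt{P(F)P(\bar F)} .
\end{equation}
This is the one-point version of the fidelity correlator of \cite{Lessa}. The ratio
under the root has mean $1$. Thus $\mu_L\to0$ exactly when the free energy cost of
one extra defect diverges in probability, which characterizes the ordered phase.

The last expression in (\ref{mu}) cannot decrease if some sites are ignored or if
independent noise is added to $\tau$. Hence $\mu_L$ decreases to a limit $\mu$,
which is non-increasing in $p$. We define the multicritical point of the dual model
by $p_{2c}=\inf\{p:\mu=0\}$.

\section{$Z_2$ models on hypercubic lattices}

\subsection{Location of the multicritical points}

Let $p_{1c}$ refer to the $\pm J$ Ising model on $\mathbb{Z}^d$ and $p_{2c}$ to its
dual. Let $t_*=0.608\ldots$ be the positive root of
\begin{equation}
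\sum_{j=1}^\infty\frac{t^j}{\sqrt{j!}}=1 .
\end{equation}

\begin{theorem}\label{T1}
For every $d\ge32$, $H(p_{1c})+H(p_{2c})<1$. As $d\to\infty$,
\begin{equation}\label{asym}
(2p_{1c}-1)^2=\frac{1+o(1)}{2d},\qquad 1-p_{2c}=\frac{t_*^2+o(1)}{4d^2}.
\end{equation}
\end{theorem}

The first formula is the tree value, as anticipated in \cite{ElAlaoui}. Combined
with it, (\ref{conj}) would give $1-p_{2c}\sim1/(4d\ln d)$, which has the wrong
power of $d$. The second formula also differs from the Peierls bound obtained by
counting error chains \cite{DKLP}, which has $1/2$ in place of $t_*$. The rest of
this section proves the theorem.

\subsection{Bounds from random paths}

Counting self-avoiding paths in (P1) gives
\begin{equation}\label{KS}
(2p_{1c}-1)^2\ge1/(2d-1).
\end{equation}
The next lemma bounds both order parameters from below. Its first half is the path
estimator of \cite{AMMSS} (see also \cite{GS}), which builds on \cite{BPP}.

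\begin{lemma}\label{L1}
Let $\gamma$ be a random infinite self-avoiding path from $0$, with its bonds
divided into two sets $A_1$ and $A_2$, all independent of $\tau$. Let primes denote
an independent copy. Then
\begin{equation}
m\ge\frac1{\Ex\,\theta^{-2|\gamma\cap\gamma'|}},\qquad
\mu\ge\frac1{\sqrt{M_1M_2}},
\end{equation}
where $M_i=\Ex\,\epsilon^{-|A_i\cap A_i'|}$.
\end{lemma}

{\it Proof.} Stop the paths at the boundary; this only reduces the intersections.
Let $f$ be the average over $\gamma$ of
$\sigma_{\rm end}\prod_{e\in\gamma}({\rm sgn}\,\tilde K_e/\theta)$. Then
$\sigma_0f$ is the average of $\prod_{e\in\gamma}(\tau_e/\theta)$. Its mean is $1$
and its second moment is $\Ex\,\theta^{-2|\gamma\cap\gamma'|}$, so (\ref{est})
gives the first bound.

For fixed $A$, the density of the law of $\tau^A$ relative to that of $\tau$ is
$\prod_{e\in A}(\epsilon/p)^{\tau_e}$. Each factor has mean $1$ and second moment
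$(p^3+\epsilon^3)/(p\epsilon)\le1/\epsilon$. After averaging over $A_i$, the density
of $\tau^{A_i}$ therefore has second moment at most $M_i$. By Jensen's inequality,
the same holds for the density of $F(\tau^{A_i})$ relative to $P$.

Let $P_*$ be the law of $F(\tau^{A_1})$. Since
$F(\tau^{A_2})=\bar F(\tau^{A_1})$, we have
\[
\sum_F\frac{P_*(F)^2}{P(F)}\le M_1,\qquad
\sum_F\frac{P_*(F)^2}{P(\bar F)}\le M_2 .
\]
H\"older's inequality now gives $1=\sum_FP_*(F)\le(M_1M_2)^{1/4}\mu_L^{1/2}$.
\hfill$\square$

\subsection{Failure of the conjecture for $d\ge32$}

Let $\gamma$ take independent steps, uniform among the $d$ positive directions. Put
the odd steps in $A_1$ and the even steps in $A_2$. Two such paths can share a bond
only at equal times. After one common bond, another of the same parity requires
that they be together after an odd number of further steps and then take the same
step. The probability of this is at most
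\[
r=\frac1d\sum_{k\ {\rm odd}}q_k(d),
\]
where $q_k(d)$ is the largest multinomial probability for $k$ balls in $d$ equally
likely cells. By $q_k(d)\le k!/d^k$ and the estimate (\ref{multi}) of the appendix
with $k_0=5$,
\[
d^2r\le1+\frac6{d^2}+\frac{120}{d^3}+2e\,d^{5/2}(2\pi)^{-d/2}<1.01\qquad(d\ge32).
\]
The probability that $|A_i\cap A_i'|\ge l$ is at most $r^{l-1}$. Hence $M_1$ and
$M_2$ are finite at $\epsilon=1.01/d^2$, and lemma \ref{L1} gives
$1-p_{2c}\le1.01/d^2$.

We combine this with (\ref{KS}), using $H(p)\ln2\le\epsilon(1-\ln\epsilon)$ and
$(1-H(p))\ln2\ge\theta^2/2$:
\begin{equation}
\big(H(p_{1c})+H(p_{2c})-1\big)\,d^2\ln2\le1.01(1+2\ln d)-\frac d4-\frac18 .
\end{equation}
At $d=32$ the right-hand side is less than $8.02-8.125<0$, and it decreases for
larger $d$. This proves the first assertion.

\subsection{The limit $d\to\infty$ for the Ising model}

Sharp constants require paths that use almost all $2d$ directions. Fix a small
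$\eta>0$, a number $h\in\{1,2\}$, and integers $n\ge h$ and $1\le\nu\le n$. Reserve
$h$ disjoint groups of $\lfloor\eta d\rfloor$ axes. The {\it height} of a site is
the sum of its reserved coordinates. A {\it block} is a random sequence of $n$
steps, made from three independent choices.
\begin{itemize}
\item There are $h$ rising steps at prescribed positions, one of which is the
first. Each goes in the positive direction along a uniformly chosen axis of its own
group.
\item The other steps go along distinct unreserved axes. Their axes and signs are
chosen uniformly.
\item Exactly $\nu$ positions, including the first, are marked. The law of the
marked positions does not depend on $d$.
\end{itemize}
Each allowed sequence of steps has probability
\begin{equation}\label{seq}
(1+o(1))\,(\eta d)^{-h}\big(2(1-h\eta)d\big)^{-(n-h)} .
\end{equation}
Independent blocks joined end to end form a self-avoiding path. Let $A$ be its set
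of marked bonds. Let $\pi_d$ be the probability that two independent blocks
starting at the same site have the same marked bonds and the same end point.

\begin{lemma}\label{L2}
Suppose that $\lambda=\lambda(d)\ge1$ satisfies $\lambda^\nu=O(d^n)$ and
$\limsup_{d\to\infty}\lambda^\nu\pi_d<1$. Then, for each sufficiently large $d$,
$\Ex\,\lambda^{|A\cap A'|}$ is bounded uniformly over pairs of starting points of
equal height.
\end{lemma}

The proof is in the appendix. For the Ising model put $\theta^2=c/(2d)$ with $c>1$,
and take $h=1$, $\nu=n$ and $\lambda=\theta^{-2}$. By (\ref{seq}),
\[
\lambda^n\pi_d\to\frac{2(1-\eta)}{\eta}\big(c(1-\eta)\big)^{-n}.
\]
This is below $1$ if we choose first $\eta$ small and then $n$ large. Lemmas
\ref{L1} and \ref{L2} give $m>0$ for large $d$. With (\ref{KS}), this proves the
first formula in (\ref{asym}).

\subsection{Disordered phase of the dual model}

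Let $\epsilon=t^2/(4d^2)$ with $t>t_*$, and put $\lambda=1/\epsilon$. Choose $\eta$
and $J$ so that $t_1=(1-2\eta)t$ satisfies $s\equiv\sum_{j\le J}t_1^j/\sqrt{j!}>1$.
The multinomial expansion of $s^N$ has at most $(N+1)^J$ terms, so its largest term
diverges with $N$. We can therefore fix integers $n_1,\ldots,n_J\ge0$ with sum $N$
such that
\begin{equation}\label{type}
W\prod_j\left(\frac{t_1^j}{\sqrt{j!}}\right)^{n_j}>\frac2{\eta t},\qquad
W=\frac{N!}{\prod_jn_j!}.
\end{equation}

Set $\ell=\sum_jjn_j$, $h=2$, $n=2\ell+2$ and $\nu=\ell+1$. A block begins with a
rising step in $A_1$ and a rising step in $A_2$. It continues with $2N$ runs of
steps, which belong alternately to $A_1$ and $A_2$, starting with $A_1$. The lengths
of the $A_1$ runs are a uniformly random ordering of the list in which $j$ occurs
$n_j$ times. The lengths of the $A_2$ runs are an independent ordering of the same
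list.

First regard $A_1$ as marked. A block is a shortest path, so a bond in it determines
its own position and direction once the starting site is known. Two blocks counted
by $\pi_d$ must thus have the same run lengths, which has probability $W^{-2}$. They
must also have the same steps, up to permutations within each unmarked run. This
leaves at most $\prod_j(j!)^{n_j}$ step sequences for the second block. By
(\ref{seq}) and (\ref{type}),
\begin{equation}\label{rho}
\limsup_{d\to\infty}\lambda^\nu\pi_d\le
\frac4{(\eta t)^2}\,\frac{\prod_j(j!)^{n_j}}{W^2\,t_1^{2\ell}}<1 .
\end{equation}
Lemma \ref{L2} gives $M_1<\infty$.

For $A_2$, delete the first step of the path and cut the remainder into pieces of
$n$ steps. These are again independent blocks. Each begins with a marked rising step
and ends with an unmarked rising step, and (\ref{rho}) holds by the same count. The
two shortened paths start at equal heights, so $M_2<\infty$. By lemma \ref{L1},
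$\mu>0$ for all large $d$.

\subsection{Ordered phase of the dual model}

Let $G(x)$ be the sum of $\epsilon^{\rm length}$ over all walks from $0$ to $x$. We
first show that
\begin{equation}\label{crit}
\sum_{x\ne0}\sqrt{G(x)}<1\quad\Longrightarrow\quad\mu=0 .
\end{equation}
We match defects with weights that count degenerate paths, as was done numerically
in \cite{SB}. The square-root criterion is the analogue of the threshold for planted
matchings \cite{SSZ,DWXY}.

A {\it pairing} of $F$ joins each site of $F$ either to one other site of $F$ or to
one boundary site. Boundary sites may be reused. Its weight is the product of
$G(x-y)$ over its pairs $\{x,y\}$. Let $V(F)$ be the largest weight, and put
${\cal E}=\{F:V(F)\le V(\bar F)\}$. At least one of $F$ and $\bar F$ lies in
${\cal E}$, so the Cauchy--Schwarz inequality gives $\mu_L\le2\sqrt{P({\cal E})}$.

The negative bonds define a pairing $\Pi$ of $F(\tau)$. Start at a frustrated site
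and follow unused negative bonds until the boundary is reached or no continuation
exists. In the latter case the trail ends at another frustrated site. Delete the
trail and repeat. The trails have no bonds in common. By a union bound, the
probability that $\Pi$ contains prescribed pairs is at most the product of their
$G$'s.

Let $\Pi'$ be a best pairing of $\bar F$. The origin is the only interior site that
belongs to just one of the two pairings. Following their pairs alternately from the
origin thus gives distinct sites $0=x_0,x_1,\ldots,x_k$, with $x_k$ on the boundary.
Let $w$ and $w'$ be the products of $G$ over the pairs of $\Pi$ and of $\Pi'$ in
this sequence. Exchanging these pairs turns $\Pi'$ into a pairing of $F$, so
$V(F)\ge V(\bar F)w/w'$.

On ${\cal E}$ we therefore have $w\le w'$, that is, $w\le\sqrt{ww'}$. A given
sequence with a given choice of first pairing occurs with probability at most $w$.
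Hence
\[
P({\cal E})\le2\sum_{k\ge1}\ \sum_{x_1,\ldots,x_k}\ \prod_{i=1}^k\sqrt{G(x_i-x_{i-1})},
\]
where consecutive sites differ and $|x_k|\ge L$. Under the hypothesis of
(\ref{crit}), this series converges even without the condition $|x_k|\ge L$. So
$P({\cal E})\to0$ as $L\to\infty$, which proves (\ref{crit}).

Now let $\epsilon=t^2/(4d^2)$ with $t<t_*$. For $|x|=j$, let $\Gamma(x)$ be the
number of shortest paths from $0$ to $x$. The steps of any walk to $x$ contain those
of a shortest path as a subsequence. Therefore
\[
G(x)\le\Gamma(x)\epsilon^j\sum_{i\ge0}{j+i\choose j}(2d\epsilon)^i
=\frac{\Gamma(x)\epsilon^j}{(1-2d\epsilon)^{j+1}} .
\]
The sum $\sum_{|x|=j}\sqrt{\Gamma(x)}$ equals the sum of $\Gamma^{-1/2}$ over all
shortest paths of length $j$. Paths with distinct axes have $\Gamma=j!$, and at most
$(2d)^jj^2/d$ paths repeat an axis. It follows that
\begin{equation}
\sum_{x\ne0}\sqrt{G(x)}\le\sum_{j\ge1}\frac{t^j}{(1-2d\epsilon)^{(j+1)/2}}
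\left(\frac1{\sqrt{j!}}+\frac{j^2}d\right).
\end{equation}
Since $t<1$ and $2d\epsilon\to0$, the right-hand side tends to
$\sum_jt^j/\sqrt{j!}<1$. Thus $\mu=0$ for large $d$, and theorem \ref{T1} is proved.

\section{$2d$ Ising models}

In two dimensions both members of a dual pair are Ising models. Throughout this
section, multicritical points are defined by the magnetization.

\subsection{Anisotropic square lattice}

Give the horizontal and vertical couplings any two laws that satisfy the NL
condition, with parameters $Q_h,B_h$ and $Q_v,B_v$.

\begin{theorem}\label{T2}
If $Q_h<1-Q_v$, then $m=0$. There is an absolute constant $C$ such that $m\ge1/4$
whenever $Q_h\ge C(1-Q_v)$.
\end{theorem}

For $\pm J$ couplings, the critical line therefore obeys
\begin{equation}\label{line}
1\le\frac{(2p_h-1)^2}{4p_v(1-p_v)}\le C .
\end{equation}
On the conjectured line $H(p_h)+H(p_v)=1$, the inequality $1-H(p)\le(2p-1)^2$ shows
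that this ratio is at least $\frac14\log_2[1/(1-p_v)]$, which diverges as
$p_v\to1$. For strong enough anisotropy, the conjectured line thus lies strictly
inside the ferromagnetic phase.

{\it Proof.} The first assertion follows from (P1) and (P2). For the second we apply
a Peierls argument to a coarse-grained estimator. Put $\delta=48^{-8}$,
$T=\lceil2\ln(2/\delta)/Q_h\rceil$ and $C=(2/\delta)(1+2\ln(2/\delta))$.

The coarse site $(x,y)$ carries the spin $\sigma_{(x,yT)}$. Its cell consists of the
bonds going up and right from the sites $(x,yT+i)$, $0\le i<T$. Call the coarse site
bad if one of the vertical couplings in its cell is non-positive, or if the sum of
the horizontal ones is non-positive. Different coarse sites are bad independently.
By Markov's inequality and (\ref{QB}), the probability of being bad is at most
\[
T(1-Q_v)+B_h^T\le T(1-Q_v)+e^{-TQ_h/2}\le\delta .
\]

Let $g_i(x,y)$ be the product of the signs of $\tilde K$ on the $i$ vertical bonds
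above $(x,yT)$, with ${\rm sgn}\,0=1$. Give the coarse bond going up from $(x,y)$
the sign $g_T(x,y)$. Give the coarse bond going right the sign of
\[
\sum_{i=0}^{T-1}g_i(x,y)\,g_i(x+1,y)\,\tilde K_{(x,yT+i),(x+1,yT+i)} .
\]
Unless an end of a coarse bond is bad, its sign is the product of the true spins at
its ends.

Let $\Lambda$ be a rectangle. Among coarse configurations that agree with $\sigma$
outside $\Lambda$, choose one violating the fewest coarse bonds, and let $f$ be its
value at the origin. Suppose $f\ne\sigma_0$. Consider the outer contour, of length
$l$, of the cluster of wrongly estimated spins containing the origin. At least $l/2$
of the bonds crossing it have the wrong sign, for otherwise reversing all spins
inside it would lower the number of violations. Hence at least $l/8$ of their at most
$2l$ ends are bad.

There are at most $l3^l$ such contours, so $f\ne\sigma_0$ has probability at most
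$\sum_{l\ge4}l3^l4^l\delta^{l/8}<1/4$. Equation (\ref{est}) gives $m_\Lambda\ge1/4$.
\hfill$\square$

\subsection{Decorated lattices and self duality}

We now return to models in which every bond has the same $p$. A bundle of size $a$
consists of $a$ bonds in parallel, and a chain of length $b$ consists of $b$ bonds
in series. Fix lists of positive integers ${\bf a}=(a_1,\ldots,a_I)$ and
${\bf b}=(b_1,\ldots,b_J)$. Build the periodic planar lattice
${\cal L}_k({\bf a},{\bf b})$ from the square lattice as follows.
\begin{itemize}
\item Replace each horizontal bond by $kI$ bundles in series, with sizes running $k$
times through ${\bf a}$.
\item Replace each vertical bond by $kJ$ chains in parallel, with lengths running $k$
times through ${\bf b}$.
\end{itemize}
Both lists are laid out from left to right. Planar duality exchanges horizontal with
vertical and series with parallel. The dual of ${\cal L}_k({\bf a},{\bf b})$ is
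therefore ${\cal L}_k({\bf b},{\bf a})$, and ${\cal L}_k({\bf a},{\bf a})$ is
self-dual.

Couplings add in parallel, and their hyperbolic tangents multiply in series. Both
operations preserve the NL condition. The parameter $Q$ is multiplicative in series,
and $B$ is multiplicative in parallel. The parameter $Q$ of a bundle and the
parameter $B$ of a chain are
\begin{equation}
\fl Q_a(p)=1-\sum_{i=0}^a{a\choose i}
\frac{2(p\epsilon)^a}{p^{a-i}\epsilon^i+p^i\epsilon^{a-i}},\qquad
B_b(p)=\sqrt{1-\theta^{2b}} .
\end{equation}
As $p$ goes from $\frac12$ to $1$, $Q_a$ is non-decreasing from $0$ to $1$, by the
monotonicity noted in section 2.1, while $B_b$ decreases strictly from $1$ to $0$.

\begin{theorem}\label{T3}
As $k\to\infty$, the multicritical point of ${\cal L}_k({\bf a},{\bf b})$ converges
to the unique root in $(\frac12,1)$ of
\begin{equation}\label{root}
\prod_{i=1}^IQ_{a_i}(p)=\prod_{j=1}^JB_{b_j}(p).
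\end{equation}
\end{theorem}

{\it Proof.} Call the two sides $X$ and $Y$. Summing over the decorating spins gives
an anisotropic square lattice with $Q_h=X^k$ and $B_v=Y^k$.

Reweight the law of the vertical coupling $K_v$ by $e^{-K_v}/B_v$, and denote the
new average by $\Ex_0$. Under it, $K_v$ is a sum of $kJ$ independent symmetric terms
of modulus at most $K$. By this symmetry, $1-Q_v=B_v\,\Ex_0(1/\cosh K_v)$. Jensen's
inequality, as in \cite[lemma 3]{HKMU}, then gives
\[
Y^ke^{-K\sqrt{kJ}}\le1-Q_v\le Y^k .
\]
Thus $Q_h/(1-Q_v)$ tends to $0$ if $X<Y$ and to $\infty$ if $X>Y$. Theorem \ref{T2}
completes the proof.\hfill$\square$

The simplest self-dual case is ${\bf a}={\bf b}=(1)$. Equation (\ref{root}) reads
$\theta^2=\sqrt{1-\theta^2}$, so
\begin{equation}
p_c\to\frac12\left(1+\sqrt{\frac{\sqrt5-1}2}\right)=0.89307\ldots .
\end{equation}
The self-dual form of the conjecture therefore fails on these lattices for all large
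$k$.

\subsection{Absence of a universal relation}

Let ${\cal I}=[8/9,\,0.897]$, an interval with $0.889972\ldots$ in its interior.

\begin{theorem}\label{T4}
Every point of ${\cal I}\times{\cal I}$ is a limit of pairs $(p_{1c},p_{2c})$ of
mutually dual periodic planar lattices. Every point of ${\cal I}$ is a limit of
multicritical points of self-dual periodic planar lattices.
\end{theorem}

{\it Proof.} We mix the sizes $2$ and $7$. The use of a moderate odd size follows
the repetition codes of \cite{DSS,SS,FW}. At $p=0.897$ we have $\theta^2=0.630436$,
and
\[
Q_2=\frac{2\theta^2}{1+\theta^2}<0.774<0.776<\sqrt{1-\theta^4}=B_2 .
\]
At $p=8/9$,
\[
1-Q_7=4\left(\frac89\right)^7\left(\frac1{2097153}+\frac7{262152}
+\frac{21}{32832}+\frac{35}{4608}\right)<0.0145,
\]
whereas $1-B_7\ge\frac12(7/9)^{14}>0.0148$. By monotonicity, $Q_2<B_2$ and $Q_7>B_7$
throughout ${\cal I}$.

For $0\le\alpha\le1$ define
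\[
R_\alpha(p)=\frac{(1-\alpha)\ln Q_2+\alpha\ln Q_7}{(1-\alpha)\ln B_2+\alpha\ln B_7}.
\]
This function is jointly continuous and decreases strictly in $p$ from $\infty$ to
$0$. On ${\cal I}$ we have $R_0>1>R_1$.

For rational $\alpha$ and rational $s>0$, choose lists ${\bf a}$ and ${\bf b}$ of 2's
and 7's, each with a fraction $\alpha$ of 7's, and with $J/I=s$. By theorem
\ref{T3}, the limiting multicritical points of the lattice and its dual solve
\begin{equation}\label{pair}
R_\alpha(p_1)=s,\qquad R_\alpha(p_2)=1/s .
\end{equation}
Given $p_1,p_2\in{\cal I}$, the intermediate value theorem provides $\alpha$ with
$R_\alpha(p_1)R_\alpha(p_2)=1$. Then (\ref{pair}) holds with $s=R_\alpha(p_1)$. The
solutions of (\ref{pair}) depend continuously on $(\alpha,s)$, so rational
approximation proves the first assertion. If $p_1=p_2$, then $s=1$ and we may take
${\bf a}={\bf b}$.\hfill$\square$

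In particular, the values of $H(p_{1c})+H(p_{2c})$ are dense in $[0.957,\,1.006]$,
so (\ref{conj}) fails as an inequality in either direction. Moreover, a continuous
function of $(p_{1c},p_{2c})$ that vanishes for all dual pairs must vanish on the
whole square ${\cal I}\times{\cal I}$.

\section{Conclusion and discussion}

We have disproved the relation (\ref{conj}) for the hypercubic Ising model and its
dual in every dimension $d\ge32$, for the anisotropic square lattice, and for
self-dual planar lattices. Equations (\ref{asym}), (\ref{line}) and (\ref{root})
take its place in these three settings. Theorem \ref{T4} shows that duality alone
does not determine one multicritical point from the other, so any exact formula must
use further information about the lattice.

The results have several limits. The exact locations are limits in $d$ or $k$. The
lattices of section 4.2 have multiple bonds and two-coordinated sites. The constant
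$C$ is very large, so the violation on the anisotropic square lattice is proved only
for extreme anisotropy. The gauge transition is defined by the disorder parameter.
Its identification with the toric code threshold rests on the uniqueness of the
transition on the NL, which is assumed in \cite{TSN} and is not proved here.

For the isotropic square lattice, the triangular and hexagonal pair, and the cubic
pair, the evidence remains numerical. It would be interesting to decide these cases,
and to learn whether (\ref{conj}) becomes exact for Wegner's self-dual models with
$d=2r$ as $r\to\infty$.

\section*{Appendix}

We first record a multinomial estimate of the kind used for oriented percolation
\cite{CD}. Let $q_k(g)$ be the largest multinomial probability for $k$ balls in
$g\ge5$ equally likely cells. It is non-increasing in $k$ and at most $k!/g^k$.
Stirling's bounds give
\[
q_{lg}(g)=\frac{(lg)!}{(l!)^gg^{lg}}\le e\sqrt{lg}\,(2\pi l)^{-g/2}.
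\]
Bound the terms with $k<g$ by $q_{k_0}$, and those with $lg\le k<(l+1)g$ by
$q_{lg}$. This yields
\begin{equation}\label{multi}
\sum_{k\ge k_0}q_k(g)\le k_0!\,g^{1-k_0}+2e\,g^{3/2}(2\pi)^{-g/2}.
\end{equation}

We now prove lemma \ref{L2}. Constants in $O(\cdot)$ do not depend on $d$. Measure
heights from the common starting height. The higher end of any bond in block $b$ has
height in $((b-1)h,bh]$, so only blocks with the same index can share bonds. The
difference $D$ of the two positions, observed between blocks, is a Markov chain. For
one transition $D\to D'$, let $\kappa\le\nu$ be the number of common marked bonds.
Then $|D'-D|\le2n$, and $\kappa=0$ if $|D|>2n$. Put
\[
R=2n(4n+3),\qquad\phi(0)=1,\qquad\phi(D)=d^{-(|D|+1)/2}\quad(D\ne0).
\]

{\it Distant paths.} Let $\delta_d$ be the supremum, over $|D|>R$, of the
probability of ever reaching $|D|\le2n$. This takes at least $4n+2$ blocks.
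Condition on one path, and look only at the $g=\lfloor\eta d\rfloor$ coordinates of
one reserved group. After $k$ blocks, the displacement of the other path in these
coordinates is multinomial. At most $(2g+1)^{2n}$ of its values are compatible with
$|D|\le2n$. By (\ref{multi}),
\begin{equation}\label{far}
\delta_d\le(2g+1)^{2n}\sum_{k\ge4n+2}q_k(g)=O(d^{-2n-1}).
\end{equation}

{\it Nearby paths.} Let $|D|\le R$, and reveal the $2n$ steps of the two blocks one
at a time. Call a step old if its axis lies in the support of $D$ or was used by an
earlier one of these steps. Each step is old with conditional probability $O(1/d)$.
An old step lowers the distance by at most $1$, and any other step raises it by $1$.
So exactly $i$ old steps occur with probability $O(d^{-i})$, and then
$|D'|\ge|D|+2n-2i$. Summing over $i$ gives
\begin{equation}\label{near}
\Ex\,d^{-|D'|/2}=O(d^{-n-|D|/2}).
\end{equation}
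In particular $\Ex\,\phi(D')=O(d^{1/2-n})\phi(D)$, which is at most $\phi(D)$ for
large $d$.

Next we insert the weight $\lambda^\kappa$. If $\kappa<\nu$, then
$\lambda^\kappa=O(d^{n-1})$ because $\nu\le n$. These transitions contribute
$O(d^{-1/2})\phi(D)$ to $\Ex\,\lambda^\kappa\phi(D')$.

If $\kappa=\nu$, the first bonds of the two blocks coincide, since each is marked
and is the only bond of its block touching the initial height. Hence $D=0$. The
transitions of this kind with $D'\ne0$ contribute $O(d^{-1/2})$, by (\ref{near}) and
the extra factor $d^{-1/2}$ in $\phi$. Those with $D'=0$ contribute
$\lambda^\nu\pi_d$. Altogether,
\begin{equation}\label{contract}
\Ex\,\lambda^\kappa\phi(D')\le\big(\lambda^\nu\pi_d+O(d^{-1/2})\big)\phi(D)
\qquad(|D|\le2n).
\end{equation}

{\it Iteration.} Let $\psi_N(D)=\Ex_D\lambda^{\kappa_1+\cdots+\kappa_N}-1$, which is
non-negative and non-decreasing in $N$. Put
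$U_N=\max_{|D|\le2n}\psi_N(D)/\phi(D)$. We claim that, for every $D$,
\begin{equation}\label{all}
\psi_N(D)\le U_N\big(\phi(D)+\delta_d\big).
\end{equation}
For $|D|\le2n$ this is immediate. For $|D|>R$ it follows from the definition of
$\delta_d$ and from $\phi\le1$. In the remaining range, stop the chain when it
leaves that range. No bond is shared before then, and $\phi$ is a supermartingale up
to that time by (\ref{near}). So (\ref{all}) follows from the other two cases.

For $|D|\le2n$ we have
$\psi_{N+1}(D)\le\lambda^\nu+\Ex\,\lambda^\kappa\psi_N(D')$ and
$\phi(D)\ge d^{-n-1/2}$. Inserting (\ref{far}), (\ref{contract}) and (\ref{all})
gives
\[
U_{N+1}\le\lambda^\nu d^{n+1/2}+\big(\lambda^\nu\pi_d+O(d^{-1/2})\big)U_N .
\]
For large $d$ the coefficient of $U_N$ is below $1$, so $U_N$ is bounded in $N$.
Lemma \ref{L2} follows from (\ref{all}) and monotone convergence.

\end{document}
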